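\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{keylemma}{Key Lemma}
\newtheorem*{franks}{Franks' Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\End}{\mathrm{End}^1(M)}
\newcommand{\Cone}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Domination for transitive surface endomorphisms]{A short proof of the Lizana--Ranter dichotomy for transitive endomorphisms on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a dichotomy due to Lizana and Ranter: a transitive $C^1$ surface map with critical points either has a dominated splitting, or is a limit of maps for which the derivative of some iterate vanishes at a point. The critical set is not required to have interior. The proof puts the derivative in triangular form along one dense orbit and reads domination off a scalar recursion. We also give an elementary derivation of their theorem that robustly transitive surface maps with critical points are partially hyperbolic.
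\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}\label{sec:intro}

Let $M$ be a closed connected Riemannian surface, and let $\End$ be the space of $C^1$ self-maps of $M$, or \emph{endomorphisms}, with the $C^1$ topology. A point $x$ is \emph{critical} for $f$ if $Df_x$ is singular. We call $f$ \emph{transitive} if some forward orbit is dense, and \emph{robustly transitive} if all maps near $f$ are transitive. As $M$ has no isolated points, a dense orbit never repeats a point, and all of its tails are dense.

The purpose of this paper is to simplify the proof of the main theorem of Lizana and Ranter \cite{LR}, a dichotomy stated below, and of its principal application.

\begin{theorem}[\cite{LR}]\label{thm-A}
If $f\in\End$ is robustly transitive and has a critical point, then $f$ is partially hyperbolic.
\end{theorem}

Here is the terminology. A \emph{cone-field} assigns continuously to each $x\in M$ the union $\Cone(x)\subseteq T_xM$ of a proper, nondegenerate closed interval of lines. It is \emph{invariant} if, for some $k\geq1$ and all $x$, $Df^k_x(\Cone(x))\subseteq \mathrm{int}\,\Cone(f^k(x))\cup\{0\}$. Consider the conditions:
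\begin{itemize}[leftmargin=4em]
\item[{[PH1]}] $Df^n_x(v)\neq0$ for all $x\in M$, $n\geq1$ and nonzero $v\in\Cone(x)$;
\item[{[PH2]}] there are $m\geq1$ and $\mu>1$ with $\|Df^m_x(v)\|\geq\mu\|v\|$ for all $x\in M$ and $v\in\Cone(x)$.
\end{itemize}
As in \cite{LR}, $f$ \emph{admits a dominated splitting} if some invariant cone-field satisfies [PH1], and is \emph{partially hyperbolic} if some invariant cone-field satisfies both conditions. Remark~\ref{rmk:F} recovers the formulation by two invariant bundles.

Results of this kind begin with Ma\~n\'e \cite{Mane}, who showed that robustly transitive surface diffeomorphisms are Anosov. In higher dimensions, weaker forms of hyperbolicity were obtained in \cite{DPU,BDP}. Local diffeomorphisms can be robustly transitive with no dominated splitting \cite{LP}, so the critical point in Theorem~\ref{thm-A} is needed. Domination, in turn, restricts the surface.

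\begin{theorem}[\cite{LR}]\label{thm-B}
If $M$ carries a robustly transitive endomorphism, then $M$ is a torus or a Klein bottle.
\end{theorem}

Both theorems rest on an obstruction found in \cite{LR}. We say that $f$ has \emph{full-dimensional kernel} if $Df^n_x=0$ for some $x\in M$ and $n\geq1$. After discarding initial invertible factors, one may take $x$ critical.

\begin{keylemma}[\cite{LR}]
No robustly transitive endomorphism has full-dimensional kernel.
\end{keylemma}

\begin{proof}
Suppose $Df^n_x=0$. Linearizing $f$ near $x,\dots,f^{n-1}(x)$ by Franks' Lemma (\S\ref{sec:tools}) gives maps $g$ arbitrarily close to $f$ with $g^n$ constant near $x$. A dense orbit of $g$ would visit that neighborhood twice, and would then repeat a point.
\end{proof}

The dichotomy says that this obstruction appears whenever domination fails.

\begin{mainthm}
Suppose that $f\in\End$ is transitive and has a critical point. Then
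\begin{itemize}
\item $f$ admits a dominated splitting; or
\item every neighborhood of $f$ contains a map with full-dimensional kernel.
\end{itemize}
\end{mainthm}

The Main Theorem of \cite{LR} has the same conclusion under two more hypotheses: the critical set has nonempty interior, and $\max_x\dim\ker Df^n_x=1$ for all $n\geq1$. Without them, the theorem applies directly to the maps of Theorem~\ref{thm-A}. We now compare the proof with earlier work.

\medskip

$\bullet$ In \cite{LR}, two bundles are built over the full orbits that meet the critical set infinitely often in both time directions, and the angle between them is bounded from below. Domination is proved near the critical set by studying singular directions, and away from it by a perturbation lemma for long products of invertible matrices, quoted from \cite{Potrie}. The two estimates are combined, extended to the inverse limit, and converted into a cone-field. For robustly transitive maps, a further limit over perturbations removes the hypothesis on the interior. Lizana, Potrie, Pujals and Ranter \cite{LPPR} obtain domination for robustly transitive maps with critical points in every dimension. They also construct two bundles over such orbits, prove uniform angle and domination estimates, and pass to a limit of maps.

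We keep from \cite{LR} the use of Franks' Lemma and the choice of the weak direction as the line that is eventually sent to zero. The rest is replaced by one recursion, \eqref{eq:w}, along one forward orbit of $f$. No matrix is inverted, so the neighborhood of the critical set needs no separate treatment. Franks' Lemma is the only result quoted in the proof.

\smallskip

$\bullet$ The principle that a robust bound on angles forces domination is due to Ma\~n\'e \cite{Mane}; see also \cite[\S3]{BDP}. Our implementation is a scalar, discrete case of Perron's principle that bounded responses to bounded forcing imply exponential stability \cite{Perron,Coppel}. For non-invertible cocycles, domination has been characterized through singular values \cite{Morris,SZ}, and a related dichotomy for locally constant cocycles is proved in \cite{DDGK}. We use none of these results.

\smallskip

$\bullet$ For Theorem~\ref{thm-A} we follow the plan of \cite{LR}: arcs tangent to the cones grow, and a lack of uniform expansion then gives a periodic orbit that can be turned into a sink. The observation that an arc which stays short has contracting transversals comes from Pujals and Sambarino \cite{PS}. The classification of the limit sets of such arcs, adapted from \cite{PS} in \cite{LR}, is replaced here by a short argument of Glasner and Weiss on sensitivity \cite{GW}. Invariant measures are replaced by a choice of times in the manner of Pliss \cite{Pliss}. The results of \cite{LR} on the action in homology are neither used nor reproved.

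\subsection{Sketch of the proof}
Suppose that $f$ is transitive, has a critical point, and is not a limit of maps with full-dimensional kernel.
\begin{enumerate}
\item Along a dense orbit, an error tending to zero makes infinitely many derivatives singular. The eventual kernels form invariant lines, so the derivatives become upper triangular matrices.
\item Perturbing the upper right entries moves the image of the product through an interval of lines. This interval stays away from the eventual kernel, since otherwise a change in one lower left entry would produce a zero product.
\item At each step the length of the interval is multiplied by the ratio of the diagonal entries and then increased by a definite amount. As the lengths are bounded, products of these ratios decay exponentially (\S\ref{sec:linear}).
\item The estimate passes from the orbit to $M$, which proves the Main Theorem (\S\ref{sec:field}) and Theorem~\ref{thm-B} (\S\ref{sec:cons}). Expansion of the cones is proved in \S\ref{sec:exp}.
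\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

This section fixes the form in which domination will be obtained and states two classical tools.

\subsection{Triangular form and cone-criterion}
Let $A:V\to V'$ be a linear map between Euclidean planes that sends a line $E$ into a line $E'$. In orthonormal bases whose first vectors span $E$ and $E'$,
\[
A=\begin{pmatrix} b&c\\0&a\end{pmatrix},\qquad\text{and we set}\quad \alpha(A)=|a|,\quad \beta(A)=|b|=\|A|_E\|.
\]
Both numbers depend continuously on $(A,E,E')$, are at most $\|A\|$, and are multiplicative under composition. If $a\neq0$, then $A$ maps the line through $(t,1)$ onto the line through $((bt+c)/a,1)$.

\begin{defi}
An endomorphism $f$ has \emph{property} (D) if there are a continuous line field $E$ on $M$ with $Df_x(E(x))\subseteq E(f(x))$, and constants $C\geq1$ and $0<\lambda<1$, such that $\alpha_n(x)=\alpha(Df^n_x)$ and $\beta_n(x)=\beta(Df^n_x)$ satisfy
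\begin{equation}\label{eq:D}\tag{D}
\alpha_n(x)>0,\qquad \beta_n(x)\leq C\lambda^n\alpha_n(x),\qquad \|Df^n_x\|\leq C\alpha_n(x)
\end{equation}
for all $x\in M$ and $n\geq0$.
\end{defi}

Write $v^\perp$ for the component of $v$ orthogonal to $E$. Then $\|(Df^n_xv)^\perp\|=\alpha_n(x)\|v^\perp\|$.

\begin{prop}[Cone-criterion]\label{prop:cone}
If $f$ has property \eqref{eq:D}, then $f$ admits a dominated splitting. If moreover $\min_M\alpha_n\to\infty$, then $f$ is partially hyperbolic.
\end{prop}

\begin{proof}
Put $K=2C$ and $\Cone(x)=\{v\in T_xM:\|v\|\leq K\|v^\perp\|\}$. For $v\in\Cone(x)$,
\[
\|Df^n_xv\|\leq\beta_n(x)\|v\|+C\alpha_n(x)\|v^\perp\|\leq (CK\lambda^n+C)\,\|(Df^n_xv)^\perp\|.
\]
The last constant is less than $K$ for large $n$, so $\Cone$ is invariant. Also
\begin{equation}\label{eq:lower}
\|Df^n_xv\|\geq\alpha_n(x)\|v^\perp\|\geq K^{-1}\alpha_n(x)\|v\|.
\end{equation}
This gives [PH1], and it gives [PH2] when $\min_M\alpha_n\to\infty$.
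\end{proof}

\begin{rmk}\label{rmk:F}
Property \eqref{eq:D} also yields a splitting $E\oplus F$ over every full orbit $(x_i)_{i\in\mathbb Z}$, as in \cite[Definition 2.1]{LR}. Let $(t_n,1)$ span $Df^n(E(x_{-n})^\perp)$. Then \eqref{eq:D} gives $|t_n|\leq C$, and the same bound at $x_{-n}$ gives $|t_{n+m}-t_n|\leq C^2\lambda^n$. So these lines converge to a line $F(x_0)\subseteq\Cone(x_0)$, and $F$ is invariant by construction. By \eqref{eq:lower}, $\|Df^n|_E\|\leq CK\lambda^n\|Df^n|_F\|$.
\end{rmk}

\subsection{Two classical tools}\label{sec:tools}

\begin{franks}[\cite{Franks}]
For each neighborhood $\mathcal U$ of $f\in\End$ there is $\eps_0>0$ with the following property. Given distinct points $x_0,\dots,x_n$ and linear maps $B_j:T_{x_j}M\to T_{f(x_j)}M$ with $\|B_j-Df_{x_j}\|\leq\eps_0$, some $g\in\mathcal U$ agrees with $\exp_{f(x_j)}\circ B_j\circ\exp_{x_j}^{-1}$ near each $x_j$.
\end{franks}

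Franks works with diffeomorphisms, but invertibility plays no part. In normal coordinates at $x_j$ and $f(x_j)$, add to $f$ the term $\psi(v/\rho)(B_jv-f(v))$, where $\psi$ is a fixed bump function equal to $1$ near $0$. As $\rho\to0$, the supports become disjoint and the $C^1$ size of each term is at most $\mathrm{const}\cdot\eps_0+o(1)$.

The second tool, needed only for Theorem~\ref{thm-A}, is the \emph{Poincar\'e--Miranda theorem} \cite{Kulpa}. A continuous map $(\Phi_1,\Phi_2)$ from a rectangle to $\mathbb R^2$ has a zero if $\Phi_1$ is positive on one vertical side and negative on the other, and $\Phi_2$ is positive on one horizontal side and negative on the other.

\section{Proof of Main Theorem}\label{sec:main}

We first state a result on sequences of matrices and deduce the Main Theorem from it. Its proof follows in \S\ref{sec:linear}.

\subsection{Construction of the invariant line field}\label{sec:field}
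For linear maps $A_j:V_j\to V_{j+1}$, $j\geq0$, between Euclidean planes, write $A_j^n=A_{j+n-1}\cdots A_j$.

\begin{thm}\label{thm:linear}
Suppose that $\sup_j\|A_j\|<\infty$, and that $A_0$ and infinitely many other $A_j$ are singular. Suppose that for some $\eps>0$,
\begin{equation}\label{eq:star}\tag{$\star$}
B_n\cdots B_0\neq0\quad\text{whenever $n\geq 0$ and }\|B_j-A_j\|\leq\eps\text{ for }0\leq j\leq n.
\end{equation}
Then there are lines $E_j\subseteq V_j$ with $A_j(E_j)\subseteq E_{j+1}$, and constants $C\geq1$ and $0<\lambda<1$, such that for all $j\geq1$ and $n\geq0$,
\begin{equation}\label{eq:linear}
\alpha(A^n_j)\geq\eps^n,\qquad\beta(A^n_j)\leq C\lambda^n\alpha(A^n_j),\qquad\|A^n_j\|\leq C\alpha(A^n_j).
\end{equation}
\end{thm}

\begin{proof}[Proof of Main Theorem]
Suppose that no map in some neighborhood $\mathcal U$ of $f$ has full-dimensional kernel. By Proposition~\ref{prop:cone}, it suffices to prove \eqref{eq:D}. Let $\eps=\eps_0/2$, with $\eps_0$ from Franks' Lemma, and let $(x_j)_{j\geq0}$ be a dense orbit.

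Some subsequence of $(x_j)$ converges to a critical point. Along it, let $A_j$ be a singular linear map nearest to $Df_{x_j}$. For all other $j$, let $A_j=Df_{x_j}$. Then $\|A_j-Df_{x_j}\|\to0$. After dropping an initial piece of the orbit, these errors are all at most $\eps$ and $A_0$ is singular. The points $x_j$ are distinct, so each product in \eqref{eq:star} equals $Dg^{n+1}_{x_0}$ for some $g\in\mathcal U$, and is therefore nonzero. Let $E_j$ be the lines given by Theorem~\ref{thm:linear}.

Let $\Gamma$ be the set of limits of subsequences of $(x_j,E_j)$ in the projectivized tangent bundle. It is compact and projects onto $M$. If $x_{j_k}\to x$ with $j_k\to\infty$, then $A^n_{j_k}\to Df^n_x$ for each $n$. So, by \eqref{eq:linear}, every $(x,L)\in\Gamma$ satisfies
\[
\|Df^n_x\|\geq\eps^n\quad\text{and}\quad\|Df^n_x|_L\|\leq C\lambda^n\|Df^n_x\|\qquad\text{for all }n.
\]
Two different lines at $x$ cannot both satisfy this: they span $T_xM$, and we would get $0<\|Df^n_x\|\leq\mathrm{const}\cdot\lambda^n\|Df^n_x\|$ for all $n$. Hence $\Gamma$ is the graph of a line field $E$, which is continuous because $\Gamma$ is compact.

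It follows that $x_{j_k}\to x$ forces $E_{j_k+n}\to E(f^n(x))$ for every $n\geq0$. Thus the inclusions $A_j(E_j)\subseteq E_{j+1}$ and the inequalities \eqref{eq:linear} pass to the limit, and $f$ has property \eqref{eq:D}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}\label{sec:linear}
Let $E_j$ be the largest of the nested subspaces $\ker A^n_j$, $n\geq1$. It is nonzero because some $A_i$ with $i\geq j$ is singular, and it is not $V_j$ by \eqref{eq:star}. So $E_j$ is a line. Clearly $A_j(E_j)\subseteq E_{j+1}$, so in orthonormal bases adapted to these lines
\[
A_j=\begin{pmatrix}b_j&c_j\\0&a_j\end{pmatrix}.
\]
For maps $B_j$ as in \eqref{eq:star},
\begin{equation}\label{eq:miss}\tag{$\star\star$}
\text{the image of }B_n\cdots B_0\text{ is not contained in }E_{n+1},
\end{equation}
since otherwise continuing with $A_{n+1},A_{n+2},\dots$ would give a zero product. We perturb three entries in turn. Put $T=\sup_j\|A_j\|/\eps$.

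\smallskip\noindent\emph{The lower right entry.}
Replacing $a_n$ by $0$ would violate \eqref{eq:miss}, so $|a_n|>\eps$. This is the first inequality in \eqref{eq:linear}. It also shows that $T>1$ and, as $A_0$ is singular, that $b_0=0$.

\smallskip\noindent\emph{The upper right entry.}
Let $n\geq1$. For $j<n$, let $B_j$ be $A_j$ with $c_j$ replaced by $c_j+\delta_j$, where $|\delta_j|\leq\eps$. Since $b_0=0$, the image of $B_{n-1}\cdots B_0$ is the line through $(t_n,1)$, where
\[
t_0=0,\qquad t_{j+1}=(b_jt_j+c_j+\delta_j)/a_j.
\]
As the $\delta_j$ vary, $t_n$ fills an interval $I_n$. The half-lengths $w_n$ of these intervals satisfy
\begin{equation}\label{eq:w}
w_0=0,\qquad w_{n+1}=\Bigl|\frac{b_n}{a_n}\Bigr|\,w_n+\frac{\eps}{|a_n|}.
\end{equation}

\smallskip\noindent\emph{The lower left entry.}
We claim that $I_n\subseteq[-T,T]$. If some $t_n\in I_n$ had $|t_n|>T$, then $|a_n/t_n|<\eps$. Putting $-a_n/t_n$ in the lower left corner of $A_n$ would give a map $B_n$ that sends $(t_n,1)$ into $E_{n+1}$, against \eqref{eq:miss}.

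\smallskip\noindent\emph{Conclusion.}
Since $\eps/|a_n|\geq1/T$, we have $1/T\leq w_n\leq T$ for $n\geq1$. With $\lambda=1-T^{-2}$, the recursion \eqref{eq:w} gives
\[
\Bigl|\frac{b_n}{a_n}\Bigr|\leq\frac{w_{n+1}-1/T}{w_n}\leq\lambda\,\frac{w_{n+1}}{w_n}\qquad(n\geq1).
\]
The product telescopes, so $\beta(A^n_j)\leq T^2\lambda^n\alpha(A^n_j)$ for $j\geq1$. Finally, let $a,b,c$ be the entries of $A^n_j$. Taking all $\delta_i=0$ gives $c=at_{j+n}-bt_j$, whence $|c|\leq(T+T^3)|a|$ and $\|A^n_j\|\leq|a|+|b|+|c|\leq4T^3|a|$. So \eqref{eq:linear} holds with $C=4T^3$. \qed

\section{Consequences of Main Theorem}\label{sec:cons}

We now turn to robustly transitive maps.

\begin{thm}\label{thm:DS}
A robustly transitive $f\in\End$ with a critical point has property \eqref{eq:D}, and hence a dominated splitting.
\end{thm}

\begin{proof}
Robust transitivity is an open condition, so by the Key Lemma no map near $f$ has full-dimensional kernel. Property \eqref{eq:D} was derived from this in \S\ref{sec:field}.
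\end{proof}

\subsection{Proof of Theorem \ref{thm-B}}
Let $f$ be robustly transitive. We must show that $\chi(M)=0$, which holds whenever $M$ carries a continuous line field. If $f$ has a critical point, Theorem~\ref{thm:DS} provides one. Otherwise $f$ is a covering with $d\geq1$ sheets, and $\chi(M)=d\,\chi(M)$ settles the case $d\geq2$. If $d=1$, then $f$ is a robustly transitive surface diffeomorphism. It is Anosov by \cite{Mane}, and its stable bundle is a continuous line field. \qed

\section{Expanding direction}\label{sec:exp}

Theorem~\ref{thm-A} will follow from the next statement, which involves no perturbation.

\begin{thm}\label{thm:periodic}
Let $f$ be transitive with property \eqref{eq:D}, and suppose that $\min_M\alpha_n$ does not tend to infinity. Then for each $\eta>0$ there are arbitrarily large $n$ and points $p=f^n(p)$ with $\|Df^n_p\|\leq Ce^{2\eta n}$.
\end{thm}

We keep these hypotheses in \S\ref{sec:growth} and \S\ref{sec:periodic}. They imply that some $z\in M$ satisfies
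\begin{equation}\label{eq:z}
\alpha_n(z)\leq1\quad\text{for all }n\geq0.
\end{equation}
Otherwise, compactness would give $N$ and $\kappa>1$ with $\max_{1\leq n\leq N}\alpha_n\geq\kappa$ on $M$. Cutting each orbit into blocks of length at most $N$ that gain a factor $\kappa$, we would get $\alpha_n\geq\mathrm{const}\cdot\kappa^{n/N}$.

We may take $\eta$ so small that $\theta=\lambda e^{2\eta}<1$. As $\log\alpha_1$ is uniformly continuous, there is $r_0>0$ such that
\begin{equation}\label{eq:dist}
d(f^j(x),f^j(y))\leq2r_0\ \text{ for }0\leq j<n\quad\Longrightarrow\quad\alpha_n(y)\leq e^{\eta n}\alpha_n(x).
\end{equation}

\subsection{Topological expansion}\label{sec:growth}
An \emph{arc} is a $C^1$ curve $\gamma$ on a compact interval with nowhere zero derivative. We write $\ell(f^n\gamma)$ for the length of the parametrized curve $f^n\circ\gamma$. An \emph{$E$-arc} is an arc tangent to $E$. A \emph{$u$-arc} is an arc $\gamma$ such that every $f^n\gamma$, $n\geq0$, is tangent to the cone-field $\Cone=\{\|v\|\leq K\|v^\perp\|\}$, where $K=2C$. Subarcs and iterates of $u$-arcs are $u$-arcs, and by \eqref{eq:lower} a $u$-arc satisfies
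\begin{equation}\label{eq:length}
\ell(f^n\gamma)\geq K^{-1}\ell(\gamma)\min_\gamma\alpha_n.
\end{equation}
By the last inequality in \eqref{eq:D}, every arc whose tangent vectors satisfy $\|v\|\leq2\|v^\perp\|$ is a $u$-arc.

Around a point $x$ we use normal coordinates $(s,u)$ with the $s$-axis tangent to $E(x)$. Since $E$ is uniformly continuous, there is $\delta_0>0$ such that the following hold in the square $Q=[-\delta,\delta]^2$, for all $x\in M$ and $0<\delta\leq\delta_0$. Riemannian lengths are within $10\%$ of Euclidean ones, the slope of $E$ is at most $1/(20K)$ in modulus, and:
\begin{enumerate}[label=(\alph*)]
\item each point of the ball $B(x,\delta/(10K))$ lies on an $E$-arc of length at most $3\delta$ that is the graph of a function $\varphi$ on $[-\delta,\delta]$ with $|\varphi|\leq\delta/(5K)$;
\item vertical segments are $u$-arcs;
\item along any $u$-arc $\gamma$ in $Q$, the coordinate $u$ is strictly monotone and changes by at least $\ell(\gamma)/(2K)$.
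\end{enumerate}
Item (a) follows from the slope bound and Peano's existence theorem. Uniqueness of $E$-arcs is never needed.

\begin{lemma}[Contraction of $E$-arcs]\label{lem:stable}
Let $H\geq1$ and suppose that $\alpha_j(x)\leq He^{\eta j}$ for $0\leq j\leq N$. If $\sigma$ is an $E$-arc through $x$ with $\ell(\sigma)\leq r_0/(CH)$, then $\ell(f^j\sigma)\leq CH\theta^j\ell(\sigma)$ for $0\leq j\leq N$.
\end{lemma}

\begin{proof}
We use induction on $j$. The earlier iterates have length at most $r_0$, so \eqref{eq:D} and \eqref{eq:dist} give $\beta_j(y)\leq C\lambda^je^{\eta j}\alpha_j(x)\leq CH\theta^j$ for $y\in\sigma$. Now integrate along $\sigma$.
\end{proof}

By \eqref{eq:z} and this lemma, the endpoints $q\neq q'$ of a short $E$-arc through $z$ satisfy $d(f^n(q),f^n(q'))\to0$. Fix $0<r\leq r_0$ with $6r<d(q,q')$. The next proof is the rigidity argument of \cite{GW}.

\begin{lemma}[Sensitivity]\label{lem:sens}
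For each $\rho>0$ there is $N$ such that every ball $U$ of radius $\rho$ has $\operatorname{diam}f^j(U)>3r$ for some $0\leq j\leq N$.
\end{lemma}

\begin{proof}
There are finitely many open balls such that every ball of radius $\rho$ contains one of them. So it suffices to rule out a nonempty open set $U$ with $\operatorname{diam}f^j(U)\leq3r$ for all $j\geq0$. Take $y\in U$ with dense orbit, and $m$ arbitrarily large with $f^m(y)\in U$. Then $d(f^m(w),w)\leq3r$ for every $w$ in the orbit of $y$, and hence for every $w\in M$. So $d(q,q')\leq6r+d(f^m(q),f^m(q'))$, which fails for large $m$.
\end{proof}

\begin{lemma}[Growth of $u$-arcs]\label{lem:growth}
For each $0<h\leq r$ there is $N(h)$ such that every $u$-arc $\gamma$ with $\ell(\gamma)\geq h$ has $\ell(f^j\gamma)>r$ for some $0\leq j\leq N(h)$.
\end{lemma}

\begin{proof}
Put $H=Kr/h$ and $\delta=\min\{\delta_0,h/2,r/(3CH)\}$. Let $N$ be given by Lemma~\ref{lem:sens} for $\rho=\delta/(10K)$, and suppose that $\ell(f^j\gamma)\leq r$ for all $j\leq N$. By \eqref{eq:dist} and \eqref{eq:length}, $\alpha_j(y)\leq He^{\eta j}$ for all $y\in\gamma$ and $j\leq N$.

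Use coordinates at the midpoint $x$ of $\gamma$. The subarc of length $2\delta$ centered at $x$ lies in $Q$. By (c) it crosses the strip $|u|\leq\delta/(5K)$, so it meets each of the $E$-arcs in (a). By Lemma~\ref{lem:stable}, the iterates of these $E$-arcs up to time $N$ have length at most $r$. They cover $B(x,\rho)$, so $\operatorname{diam}f^j(B(x,\rho))\leq3r$ for all $j\leq N$. This contradicts the choice of $N$.
\end{proof}

\begin{cor}\label{cor:back}
There is $\tau>0$ such that every $u$-arc $\gamma$ with $\ell(f^n\gamma)\leq\tau$ has $\ell(f^j\gamma)\leq r$ for $0\leq j\leq n$. If also $n\geq N(h)$, then $\ell(\gamma)<h$.
\end{cor}

\begin{proof}
Let $\tau=K^{-1}r\min\{\alpha_i(x):x\in M,\ 0\leq i\leq N(r)\}$. Suppose that $\ell(f^j\gamma)>r$ for some $j\leq n$, and take the last such $j$. Lemma~\ref{lem:growth}, applied to a subarc of $f^j\gamma$ of length exactly $r$, shows that $n-j<N(r)$. Then \eqref{eq:length} gives $\ell(f^n\gamma)>\tau$, a contradiction. The second assertion follows from the first and Lemma~\ref{lem:growth}.
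\end{proof}

\subsection{Existence of periodic points}\label{sec:periodic}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
By \eqref{eq:z}, the positive sequence $e^{-\eta k}\alpha_k(z)$ tends to zero. So for infinitely many $k$, its $k$-th term is at least as large as all later terms. For these $k$, the point $x=f^k(z)$ satisfies
\begin{equation}\label{eq:pliss}
\alpha_j(x)\leq e^{\eta j}\quad\text{for all }j\geq0.
\end{equation}
Choose such times $k_i$ so that $k_{i+1}-k_i\to\infty$ and $f^{k_i}(z)$ converges to a point $x_*$. We work in the square $Q$ around $x_*$ with $\delta=\min\{\delta_0,\tau,r/(3C)\}$. Take $i$ large, and write $x=f^{k_i}(z)$ and $n=k_{i+1}-k_i$. Below, $o(1)$ tends to zero as $i\to\infty$, uniformly in the other variables.

By (a), $x$ lies on an $E$-arc $\sigma$ that is the graph of a function $\varphi$ with $|\varphi|\leq\delta/(5K)$. By \eqref{eq:pliss} and Lemma~\ref{lem:stable}, $\ell(f^j\sigma)\leq r\theta^j$ for all $j$. Since $f^n(x)\to x_*$, the whole curve $f^n\sigma$ lies within $o(1)$ of the origin.

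The vertical segments from $(s,\varphi(s))$ to the top and to the bottom of $Q$ are $u$-arcs longer than $\delta/2$. By Corollary~\ref{cor:back}, their $n$-th iterates are longer than $\tau\geq\delta$ once $n\geq N(\delta/2)$. So for $(s,t)\in R=[-\delta,\delta]\times[-\delta/2,\delta/2]$ there is a unique vertical segment $\gamma_{s,t}$ from $(s,\varphi(s))$, going up if $t>0$ and down if $t<0$, with
\[
\ell(f^n\gamma_{s,t})=|t|.
\]
Let $P(s,t)$ be its other endpoint. The map $P$ is continuous, because the signed length of the image of the segment from $(s,\varphi(s))$ to $(s,u)$ is continuous in $(s,u)$ and strictly increasing in $u$. Corollary~\ref{cor:back} also gives
\begin{equation}\label{eq:short}
\ell(\gamma_{s,t})=o(1),\qquad\ell(f^j\gamma_{s,t})\leq r\quad\text{for }0\leq j\leq n.
\end{equation}

The curve $f^n\gamma_{s,t}$ stays within $\delta/2+o(1)$ of the origin, and so lies in $Q$. We may therefore define $\Phi=f^n\circ P-P:R\to\mathbb R^2$ in coordinates.
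\begin{itemize}
\item[-] We have $|\Phi_1(s,t)+s|\leq\delta/2+o(1)$. So $\Phi_1>0$ for $s=-\delta$, and $\Phi_1<0$ for $s=\delta$.
\item[-] Apply (c) to the $u$-arc $f^n(\gamma_{s,-\delta/2}\cup\gamma_{s,\delta/2})$ and to its two halves. The $u$-coordinates of the points $f^n(P(s,\pm\delta/2))$ have opposite signs and modulus at least $\delta/(4K)-o(1)$. Those of $P(s,\pm\delta/2)$ have modulus at most $\delta/(5K)+o(1)$. So $\Phi_2(s,\delta/2)\,\Phi_2(s,-\delta/2)<0$ for every $s$. By continuity, $\Phi_2$ has constant and opposite signs on the two horizontal sides of $R$.
\end{itemize}
By the Poincar\'e--Miranda theorem, some $p=P(s,t)$ satisfies $f^n(p)=p$. It is joined to $x$ through $\gamma_{s,t}$ and $\sigma$, so \eqref{eq:short} gives $d(f^j(p),f^j(x))\leq2r$ for $j\leq n$. By \eqref{eq:D}, \eqref{eq:dist} and \eqref{eq:pliss},
\[
\|Df^n_p\|\leq C\alpha_n(p)\leq Ce^{\eta n}\alpha_n(x)\leq Ce^{2\eta n}.\qedhere
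\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}
By Theorem~\ref{thm:DS}, $f$ has property \eqref{eq:D}. By Proposition~\ref{prop:cone}, it remains to show that $\min_M\alpha_n\to\infty$. Suppose not.

Let $\mathcal U$ be a neighborhood of $f$ consisting of transitive maps, and let $\eps_0$ be given by Franks' Lemma. Choose $\eta>0$ with $(1-e^{-3\eta})\max_M\|Df\|\leq\eps_0$. Theorem~\ref{thm:periodic} gives $p=f^n(p)$ with $\|Df^n_p\|\leq Ce^{2\eta n}$ and $Ce^{-\eta n}<1$. By Franks' Lemma, some $g\in\mathcal U$ satisfies $g=f$ and $Dg=e^{-3\eta}Df$ on the orbit of $p$. Then $\|Dg^n_p\|<1$, so this periodic orbit attracts a neighborhood of $p$. A dense orbit of $g$ would enter that neighborhood and then accumulate only on a finite set, which is impossible. \qed

\end{document}
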